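\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^d}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\Kalg}{\overline K{}_1^{\,\mathrm{alg}}}

\begin{document}

\title[Approximate $K$-Conjugacy of Cantor--Sphere Extensions]
{Approximate $K$-Conjugacy of Minimal Cantor--Sphere Extensions}
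\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify minimal homeomorphisms of the product of a Cantor space and a sphere of any dimension $d\ge2$. The fiber maps are arbitrary homeomorphisms, and no rigidity is assumed. The invariant consists of a dimension group, the simplex of invariant measures, and their pairing. Two orientable systems have isomorphic invariants exactly when they have a common $K$-limit, that is, a common one-sided approximate $K$-conjugate. If the dimension groups have no infinitesimals, this happens exactly when the crossed products are isomorphic. The same invariant is complete for two-sided approximate $K$-conjugacy, with orientation reversal allowed, on a class containing every system for which orbit equivalence does not already force flip conjugacy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Giordano, Putnam and Skau proved that two Cantor minimal systems have isomorphic crossed products exactly when they are strongly orbit equivalent \cite{GPS}. In positive dimension the $C^*$-algebraic half of their theorem survives: crossed products of finite-dimensional minimal systems are classified by $K$-theory and traces \cite{TW,CGSTW}. The dynamical half does not. Phillips collected examples in which isomorphic crossed products come from systems that are not orbit equivalent, and raised the problem of finding the correct dynamical relation \cite{Phillips}.

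Lin and Matui proposed approximate $K$-conjugacy for this role, and showed that it agrees with strong orbit equivalence on the Cantor set \cite{LM1}. They then treated isometric extensions on the product of the Cantor set and the circle \cite{LM2,LM3}, and suggested that $K$-theoretic data might determine approximate $K$-conjugacy in much greater generality \cite[Introduction]{LM3}. Sun treated rigid rotation extensions with $2$-torus fibers \cite{Sun}. Recently Lin, Liu and Wei allowed arbitrary homeomorphisms of a circle fiber \cite{LLW}. Their theorem assumes rigidity, meaning that each invariant measure on the base has only one invariant lift. Its criterion involves a sequence of homeomorphisms between the two spaces, and its proof depends on the order structure of the circle.

We consider the product of a Cantor space and a sphere of dimension $d\ge2$, with arbitrary fiber homeomorphisms and without rigidity. The crossed products therefore need not have real rank zero. Our main result is Theorem~\ref{thm:main}. Its invariant $\Inv(T)$ is attached to a single system $T$. In the orientable case it consists of the dimension group of the base, the simplex of all $T$-invariant measures, and their pairing. We prove that two orientable minimal systems have isomorphic invariants if and only if both are one-sidedly approximately $K$-conjugate to a third minimal system. This gives a dynamical characterization of isomorphism of the crossed products whenever the dimension groups have no infinitesimals (Corollary~\ref{cor:main}). We also prove that $\Inv(T)$ is complete for two-sided approximate $K$-conjugacy among systems that we call steerable, orientable or not. A minimal system that is not steerable is determined up to flip conjugacy by its partition into orbits. We do not know whether non-steerable minimal systems exist.

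There are two difficulties. First, on a circle one can correct a return map by pushing all fiber maps in one direction, and a sphere offers no such monotonicity. We use instead the freedom to reorder the levels of a tower. This lets us repeat a closed pseudo-orbit whose fiber maps multiply to the identity. Small perturbations made at successive repetitions then multiply without distortion. By the coarse boundedness of the homeomorphism group of the sphere \cite{Rosendal,CF}, a fixed number of repetitions produces every orientation-preserving homeomorphism.

Second, without rigidity the conjugating maps must transport all invariant measures at once in a prescribed way. Different points of one fiber may have different orbit statistics. In dimension at least two, disjoint small cubes can be moved independently, so each cube can be sent along an orbit with the statistics it requires. The gaps between the cubes are shifted from one part of the tower to the next, so that every point is controlled for most of the time.

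Section~\ref{sec:main} contains the definitions, the main theorem and an outline of the proof. Sections~\ref{sec:prelim} and~\ref{sec:K} collect preliminary facts and compute the $K$-theory. Section~\ref{sec:base} treats the base and the orientation signs, and Section~\ref{sec:towers} constructs the conjugating maps. Section~\ref{sec:models} shows that every minimal system has a steerable model. Section~\ref{sec:unitary} supplies the isomorphisms of crossed products, and Section~\ref{sec:proof} assembles the proof.

\section{The Main Result}\label{sec:main}

\subsection{Minimal Cantor--sphere extensions and their invariant}

Fix $d\ge2$, and scale the round metric on $\Sp$ to have diameter $1/2$. Products carry the maximum metric, and $\dist$ also denotes the uniform distance between maps. For homeomorphisms $f,g,h$ of $\Sp$ we have
\[
\dist(fh,gh)=\dist(f,g),\qquad \dist(f^{-1},\id)=\dist(f,\id).
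\]
Let $G$ be the group of orientation-preserving homeomorphisms of $\Sp$.

Let $\Omega$ be a Cantor space and $X=\Omega\times\Sp$. A homeomorphism $T$ of $X$ permutes the connected components, so
\[
T(\omega,z)=(\alpha\omega,\varphi_\omega(z))
\]
with $\varphi_\omega$ depending continuously on $\omega$. We write $T=\alpha\times\varphi$ and $\varphi^n_\omega=\varphi_{\alpha^{n-1}\omega}\cdots\varphi_\omega$, and call $T$ a \emph{Cantor--sphere extension}. Let $M(T)$ be its simplex of invariant probability measures, let $A_T=C(X)\rtimes_T\Z$, and let $j_T:C(X)\to A_T$ be the inclusion. For minimal $T$ we identify $M(T)$ with the tracial state space of $A_T$.

The \emph{orientation cover} is $\wh\Omega=\Omega\times\{\pm1\}$, with the commuting maps
\[
\wh\alpha(\omega,e)=(\alpha\omega,\,e\deg\varphi_\omega),\qquad
\iota(\omega,e)=(\omega,-e).
\]
More generally, a homeomorphism $\sigma=g\times c$ between two such products induces the map $\wh\sigma(\omega,e)=(g\omega,\,e\deg c_\omega)$. We call $T$ \emph{orientable} if $\deg\varphi_\omega=a(\alpha\omega)a(\omega)$ for some continuous $a:\Omega\to\{\pm1\}$. Reflecting the fibers over $a^{-1}(-1)$ then conjugates $T$ to a system with all fiber maps in $G$.

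Write $K^0(\alpha)$ for the quotient of $C(\Omega,\Z)$ by the coboundaries $f\circ\alpha-f$. It is ordered by the classes of nonnegative functions and has order unit $[1]$. Put
\[
D_T=K^0(\alpha),\qquad \wh D_T=K^0(\wh\alpha),
\]
and define a pairing of $\wh D_T$ with $M(T)$ by
\[
\langle[f],\mu\rangle=\int_X\frac{f(\omega,1)+f(\omega,-1)}2\,d\mu(\omega,z).
\]

\begin{df}
The invariant of a minimal Cantor--sphere extension $T$ is
\[
\Inv(T)=\bigl(\wh D_T,\ \iota,\ M(T),\ \langle\cdot,\cdot\rangle\bigr).
\]
An \emph{isomorphism} $(\kappa,L)$ from $\Inv(S)$ to $\Inv(T)$ consists of a unital order isomorphism $\kappa:\wh D_S\to\wh D_T$ commuting with $\iota$ and an affine homeomorphism $L:M(T)\to M(S)$ such that $\langle\kappa x,\mu\rangle=\langle x,L\mu\rangle$.
\end{df}

For orientable $T$ we have $\wh D_T\cong D_T\oplus D_T$, with $\iota$ exchanging the summands. In that case the invariant amounts to $D_T$, $M(T)$ and the integration pairing.

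\subsection{Approximate \texorpdfstring{$K$}{K}-conjugacy and \texorpdfstring{$K$}{K}-limits}

\begin{df}\label{def:limit}
Let $(X,T)$ and $(Y,S)$ be minimal Cantor--sphere extensions. We say that $S$ is a \emph{$K$-limit} of $T$ if there are homeomorphisms $\sigma_n:X\to Y$ and $*$-isomorphisms $\Psi_n:A_S\to A_T$, all in one $KL$-class, such that $\sigma_nT\sigma_n^{-1}\to S$ uniformly and
\begin{equation}\label{eq:coefficient}
\|\Psi_n(j_S(f))-j_T(f\circ\sigma_n)\|\longrightarrow0
\qquad(f\in C(Y)).
\end{equation}
The systems are \emph{approximately $K$-conjugate} if each is a $K$-limit of the other and the two $KL$-classes can be taken inverse to each other.
\end{df}

Uniform convergence to a homeomorphism of a compact space implies uniform convergence of the inverses. Hence the two-sided notion is that of \cite[Definition~2.2.3]{LLW}.

\begin{df}
An \emph{$\ep$-loop} for $T=\alpha\times\varphi$ is a cyclic sequence $(\omega_j,\theta_j)_{j\in\Z/n\Z}$, with $n\ge1$, of points of $\Omega$ and homeomorphisms of $\Sp$ such that
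\[
\dist(\alpha\omega_j,\omega_{j+1})<\ep,\qquad
\dist(\theta_j,\varphi_{\omega_j})<\ep,\qquad
\theta_{n-1}\cdots\theta_0=\id.
\]
We call $T$ \emph{steerable} if it has an $\ep$-loop for every $\ep>0$. We call $T$ \emph{recurrent} if for every $\ep>0$ there are $\omega\in\Omega$ and $n\ge1$ with $\dist(\alpha^n\omega,\omega)<\ep$ and $\dist(\varphi^n_\omega,\id)<\ep$.
\end{df}

\begin{prop}\label{prop:steerable}
Recurrent systems are steerable, and steerability is preserved by conjugacy and by uniform limits. If a minimal Cantor--sphere extension $T$ is not recurrent, then every homeomorphism orbit equivalent to $T$ is conjugate to $T$ or to $T^{-1}$.
\end{prop}

Isometric extensions are recurrent, because every point of a compact group extension of a minimal system is recurrent. Cocycles that are coboundaries are also recurrent. Hence all uniform limits of coboundaries are steerable, and this includes the skew products of Glasner and Weiss \cite{GW}.

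\subsection{The classification theorem}

\begin{thm}\label{thm:main}
Let $d\ge2$, and let $T$ and $T'$ be minimal homeomorphisms of $\Omega\times\Sp$ and $\Omega'\times\Sp$, where $\Omega$ and $\Omega'$ are Cantor spaces. Consider the following conditions.
\begin{enumerate}
\item $\Inv(T)\cong\Inv(T')$.
\item $T$ and $T'$ have a common $K$-limit.
\item $T$ and $T'$ are approximately $K$-conjugate.
\end{enumerate}
Then $(3)\Rightarrow(1)\Rightarrow(2)$. Moreover:
\begin{itemize}
\item[(a)] if $T$ and $T'$ are orientable, then $(1)$ and $(2)$ are equivalent;
\item[(b)] if $T$ and $T'$ are steerable, then $(1)$ and $(3)$ are equivalent.
\end{itemize}
In \textup{(b)}, the isomorphisms of crossed products can be obtained by composing a single isomorphism, or its inverse, with inner automorphisms.
\end{thm}

An element of $D_T$ is \emph{infinitesimal} if it has integral zero for every invariant measure.

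\begin{cor}\label{cor:main}
Let $T$ and $T'$ be as in Theorem~\ref{thm:main}, and assume that they are orientable.
\begin{enumerate}
\item If $D_T$ and $D_{T'}$ have no nonzero infinitesimals, then $A_T\cong A_{T'}$ if and only if $T$ and $T'$ have a common $K$-limit.
\item If $T$ and $T'$ are rigid, then their bases are strongly orbit equivalent if and only if $T$ and $T'$ have a common $K$-limit.
\end{enumerate}
For steerable systems, having a common $K$-limit may be replaced by approximate $K$-conjugacy in both statements.
\end{cor}

\begin{rem}\label{rem:scope}
We shall see that every minimal $T$ has a steerable $K$-limit $S$ with $\Inv(S)\cong\Inv(T)$. By (b), such an $S$ is unique up to approximate $K$-conjugacy. By (b) and Proposition~\ref{prop:steerable}, $T$ is approximately $K$-conjugate to $S$ if and only if $T$ is steerable. Thus (b) holds without its hypothesis if and only if all minimal Cantor--sphere extensions are steerable. We leave this question open. We also make no claim about $(2)\Rightarrow(1)$ for non-orientable systems.
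\end{rem}

\subsection{Sketch of the proof}

The central step takes a minimal system $T$, a steerable minimal system $S$ and an isomorphism $(\kappa,L)$, and shows that $S$ is a $K$-limit of $T$. A fine partition of the base of $S$ defines a finite directed graph. The isomorphism $\kappa$ prescribes how often each tall tower of $T$ should use each edge, but not the order in which the edges occur.

We fill most of a tower with long orbit segments of $S$. They are separated by much shorter loops along which any element of $G$ can be produced. The segments are sampled from a coupling of invariant measures of $S$, so that different pieces of a fiber can follow the different measures prescribed by $L$. The unused edges form an Euler path, and one more loop corrects the return map.

For an arbitrary minimal $T$, a sequence of conjugations supported on sets of very small measure produces a recurrent system with the same invariant. Finally, the crossed products have tracial rank at most one, and Lin's uniqueness theorem yields \eqref{eq:coefficient}. Its determinant condition can be met because $H^1(\Sp;\Z)=0$.

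\section{Preliminaries}\label{sec:prelim}

\subsection{Cantor minimal systems}\label{subsec:cantor}

We use the following standard facts \cite{HPS,GPS}. For minimal $\alpha$, the group $K^0(\alpha)$ is a simple dimension group, and in particular is torsion-free. Its states are the invariant measures, its nonzero positive elements are those on which all states are strictly positive, and its image in $\Aff M(\alpha)$ is dense.

Let $R\subset\Omega$ be nonempty and clopen. Every $f\in C(\Omega,\Z)$ is cohomologous to the function on $R$ obtained by summing $f$ along first-return segments. The return times are uniformly large when $R$ is small.

The cover $\wh\alpha$ of a minimal system is minimal exactly when the system is not orientable \cite[Section~2]{LM2}. Thus $\wh D_T$ is simple exactly in the non-orientable case, and $\Inv(T)$ detects orientability.

\subsection{Homeomorphisms of spheres}

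The group $G$ is connected, by the stable homeomorphism theorem \cite{Kirby,Quinn}. It has property (OB); see \cite[Theorem~8.1]{Rosendal}, \cite[Appendix]{CF} and \cite{MR}. Together these facts give the following statement.

\begin{thm}\label{thm:bounded}
For every $\ep>0$ there is $m\ge1$ such that each element of $G$ is a product of $m$ elements of $G$ within $\ep$ of the identity.
\end{thm}

A \emph{packing} is a finite family of nonempty closed sets $B_1,\dots,B_k\subset\Sp$ with the following property: for any nonempty open sets $O_1,\dots,O_k$, some $g\in G$ satisfies $g(B_a)\subset O_a$ for all $a$. Composing with a reflection shows that $g$ may instead be chosen to reverse orientation. The image of a packing under an element of $G$ is a packing.

The next lemma uses the shifted grids of classical dimension theory.

\begin{lem}\label{lem:packing}
For every $r\ge1$ there are $r$ packings, with members of arbitrarily small diameter, such that each point of $\Sp$ is covered by all but at most $d$ of the packings.
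\end{lem}

\begin{proof}
Write $\Sp=\R^d\cup\{\infty\}$, and use the maximum norm on $\R^d$. Fix $a>0$ and an integer $N\ge1$. For $0\le k<r$, let $H_k$ be the set of points with a coordinate in $a(\Z+k/r)$, and let $\Pi_k=[a(k/r-N),a(k/r+N)]^d$. Removing the open $a/(3r)$-neighborhood of $H_k$ from $\Pi_k$ leaves finitely many closed cubes. The $k$th family consists of these cubes and of the complement in $\Sp$ of the open $a/(3r)$-neighborhood of $\Pi_k$.

The members of a family can be shrunk radially toward their centers, the last one toward $\infty$, by elements of $G$ with disjoint supports. Since $d\ge2$, the group $G$ is transitive on ordered tuples of distinct points. Hence each family is a packing. A point missed by the $k$th family has a coordinate within $a/(3r)$ of $a(\Z+k/r)$, and each coordinate has this property for at most one $k$. The spherical diameters are small when $a$ is small and $Na$ is large.
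\end{proof}

\subsection{Recurrence and orbit equivalence}

\begin{proof}[Proof of Proposition~\ref{prop:steerable}]
Take an orbit segment as in the definition of recurrence, and compose its last fiber map on the left with $(\varphi^n_\omega)^{-1}$. This gives an $\ep$-loop.

An $\ep$-loop exists exactly when there are homeomorphisms $e_0,\dots,e_n=e_0$ from $\Sp$ onto components of $X$ with $\dist(Te_j,e_{j+1})<\ep$. Uniform continuity therefore shows that steerability is a conjugacy invariant. An $\ep$-loop for a system within $\ep$ of $T$ is a $2\ep$-loop for $T$, so steerability passes to limits.

Now let $T$ be minimal and not recurrent, and let $T_1$ be a homeomorphism of $X$ with the same orbits. The closed sets $\{x:T_1x=T^nx\}$ are disjoint and cover $X$. By Sierpi\'nski's theorem on countable closed partitions of continua, $T_1$ agrees with a single power $T^{n(\omega)}$ on the fiber over $\omega$.

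Suppose that $\omega_k\to\omega$ and $m_k=n(\omega_k)-n(\omega)\ne0$. The homeomorphism $T^{-n(\omega)}T_1$ is the identity over $\omega$ and equals $T^{m_k}$ over $\omega_k$. Hence $T^{m_k}$ moves the points of the fiber over $\omega_k$ by amounts tending uniformly to zero. Passing to inverses when $m_k<0$, we find that $T$ is recurrent, a contradiction. So $n(\cdot)$ is continuous. Minimal homeomorphisms with the same orbits and a continuous orbit cocycle are flip conjugate \cite{BT}.
\end{proof}

\section{Orientation and \texorpdfstring{$K$}{K}-theory}\label{sec:K}

\subsection{\texorpdfstring{$K$}{K}-theory of the crossed products}

Let $T=\alpha\times\varphi$ be minimal on $X=\Omega\times\Sp$. We have
\[
K_*(C(X))=C(\Omega,\Z)\oplus C(\Omega,\Z).
\]
The first summand is generated by the clopen sets and lies in degree zero. The second is generated by their products with the Bott class of $\Sp$ and lies in degree $d$ modulo $2$. A homeomorphism $g\times c$ acts by $(f_1,f_2)\mapsto(f_1\circ g,\ \deg c\cdot f_2\circ g)$.

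Define $\pi_\pm f=f(\cdot,1)\pm f(\cdot,-1)$ for $f\in C(\wh\Omega,\Z)$. Then $\pi_+$ maps onto the first summand and $\pi_-$ onto the second. Both maps are natural for homeomorphisms, and $\ker\pi_\pm=(1\mp\iota)C(\wh\Omega,\Z)$. The coinvariant groups of the two summands are therefore
\begin{equation}\label{eq:quotients}
D_T=\wh D_T/(1-\iota)\wh D_T
\qquad\text{and}\qquad
Q_T:=\wh D_T/(1+\iota)\wh D_T .
\end{equation}
The induced map $J:\wh D_T\to D_T\oplus Q_T$ is injective. Indeed, an element $x$ of its kernel satisfies $x=\iota x=-x$, and $\wh D_T$ is torsion-free. The group $Q_T$ is the signed coinvariant group of \cite{LLW}. It is torsion-free exactly when $T$ is orientable; see \cite[Section~2]{LM2} or \cite[Proposition~4.2.3]{LLW}.

\begin{lem}\label{lem:SU}
Every unitary matrix over $C(X)$ has the form $e^{ih}u$, where $h\in C(X,\R)$ and $u$ is special unitary valued. Two special unitary valued functions with the same $K_1$-class are, after stabilization, joined by a piecewise smooth path of special unitary valued functions.
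\end{lem}

\begin{proof}
Since $d\ge2$, every continuous map from $X$ to the circle has a continuous logarithm. Applying this to the determinant proves the first assertion. For the second, take a piecewise smooth unitary path $u_t$ and multiply it by $\operatorname{diag}((\det u_t)^{-1},1,\dots,1)$.
\end{proof}

\begin{prop}\label{prop:K}
Put $o=1$ if $T$ is orientable and $o=0$ otherwise. Then
\[
\begin{array}{lll}
K_0(A_T)=D_T\oplus\Z^o,\quad&K_1(A_T)=Q_T\oplus\Z&\quad\text{for $d$ odd},\\[2pt]
K_0(A_T)=D_T\oplus Q_T,&K_1(A_T)=\Z\oplus\Z^o&\quad\text{for $d$ even}.
\end{array}
\]
The image of $K_*(C(X))$ is $D_T\oplus Q_T$. The decompositions can be chosen so that all traces vanish on the second summand of $K_0(A_T)$.
\end{prop}

\begin{proof}
An element of either summand of $K_*(C(X))$ that is fixed by $T$ has constant absolute value, by minimality. So the fixed subgroups are $\Z$ and $\Z^o$. These are free, and the Pimsner--Voiculescu sequence gives the decompositions. For even $d$ the Bott class has rank zero, so traces vanish on $Q_T$.

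Suppose that $d$ is odd and $T$ is orientable. Represent a generator of the fixed subgroup of $K_1(C(X))$ by a special unitary valued function $u$. Join $u$ to $u\circ T^{-1}$ by a path $u_t$ as in Lemma~\ref{lem:SU}. This path is a unitary over the mapping torus. Under the Connes--Thom isomorphism it gives a class in $K_0(A_T)$ with boundary $\pm[u]$, whose pairing with $\mu\in M(T)$ is
\[
\pm\frac1{2\pi i}\int_0^1\!\!\int_X\operatorname{Tr}(\dot u_tu_t^*)\,d\mu\,dt;
\]
see \cite{Connes} and \cite[Section~10.10]{Blackadar}. The integrand is zero. We take this class as the generator of the summand $\Z$.
\end{proof}

\subsection{Invariance}

\begin{prop}\label{prop:necessary}
Let $S$ be a $K$-limit of $T$. If the two systems are approximately $K$-conjugate, or if $T$ is orientable, then $\Inv(S)\cong\Inv(T)$.
\end{prop}

\begin{proof}
Let $k$ be the common map induced by the $\Psi_n$ on $K$-theory, and let $L:M(T)\to M(S)$ be induced by $\Psi_1$. These are compatible with the trace pairings. Close projections have the same $K$-class, as do close unitaries. Hence \eqref{eq:coefficient} shows that $k\circ(j_S)_*$ and $(j_T)_*\circ\sigma_n^*$ eventually agree on each element of $K_*(C(Y))$. In particular $k(D_S)\subset D_T$ and $k(Q_S)\subset Q_T$. Also, for each integer-valued continuous $f$ on the orientation cover of $S$,
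\[
J[f\circ\wh\sigma_n]=kJ[f]\qquad\text{for all large }n.
\]
Since $J$ is injective, $[f\circ\wh\sigma_n]$ is eventually constant, and its eventual value $\kappa[f]$ depends only on $[f]$. The map $\kappa$ is a positive unital homomorphism, commutes with $\iota$, and is compatible with $L$. In the two-sided case, the same construction in the other direction gives a positive inverse.

Suppose instead that $T$ is orientable. Then $K_*(A_S)\cong K_*(A_T)$ is torsion-free, so $S$ is orientable. For even $d$, the isomorphism $k$ respects both summands of $K_0$, so $k(D_S)=D_T$. For odd $d$, it induces a surjection from $K_0(A_S)/D_S\cong\Z$ to $K_0(A_T)/D_T\cong\Z$. This surjection is injective, so again $k(D_S)=D_T$. The orders on these groups are determined by traces. Thus $k|_{D_S}$ is a unital order isomorphism compatible with $L$.
\end{proof}

\section{Base and orientation normalization}\label{sec:base}

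In this section and the next, $T=\alpha\times\varphi$ on $X=\Omega\times\Sp$ and $S=\beta\times\psi$ on $Y=\Omega'\times\Sp$ are minimal, and $(\kappa,L)$ is an isomorphism from $\Inv(S)$ to $\Inv(T)$.

We use the following convention when the systems are orientable. After conjugation, all their fiber maps lie in $G$. The two summands of $\wh D_T$ are its only nontrivial order ideals, and likewise for $S$. After conjugating $T$ by a reflection if necessary, $\kappa$ is therefore the direct sum of two copies of one isomorphism $D_S\to D_T$. We then let $\wh\Omega$ and $\wh\Omega'$ denote only the sheets with sign $1$, and disregard all conditions involving $\iota$. Conclusions on the other sheets follow by symmetry. With this convention, $\wh\alpha$ and $\wh\beta$ are minimal in all cases.

\subsection{The graph of a partition}

Let $\mathcal Q$ be a clopen partition of $\Omega'$ such that $\deg\psi$ is constant on each atom. Define a finite directed graph $\Gamma$ as follows. Its vertices are the subsets $U\times\{e\}$ of $\wh\Omega'$ with $U\in\mathcal Q$. Each nonempty set $E=v\cap\wh\beta^{-1}v'$ is an edge from $v$ to $v'$, and we put $\partial E=v'-v$.

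The edges partition $\wh\Omega'$, and $\iota$ acts freely on vertices and edges. The graph is strongly connected because $\wh\beta$ is minimal. By Euler's theorem, if $n_E\ge1$ are integers with $\partial\sum n_EE=v_1-v_0$, then some path from $v_0$ to $v_1$ uses each edge $E$ exactly $n_E$ times.

\subsection{Edge counts on towers}

Lin and Matui rearranged tower levels to realize $K$-theoretic relations \cite{LM1}, and a signed version appears in \cite[Section~5]{LLW}. We need a form that fixes the edge counts and leaves the order free.

\begin{lem}\label{lem:counts}
Fix a vertex $v_0$. There are functions $f_E\in C(\wh\Omega,\Z)$ with $[f_E]=\kappa[1_E]$ and $f_{\iota E}=f_E\circ\iota$, and a nonempty clopen set $R_0\subset\Omega$, with the following property. If $h\ge1$ and $\omega,\alpha^h\omega\in R_0$, then the integers
\begin{equation}\label{eq:counts}
n_E=\sum_{j=0}^{h-1}f_E(\wh\alpha^j(\omega,1))
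\end{equation}
satisfy $\sum_En_E=h$ and $\partial\sum_En_EE=v_1-v_0$. Here $v_1=v_0$ if $\deg\varphi_\omega^h=1$, and $v_1=\iota v_0$ otherwise.
\end{lem}

\begin{proof}
Let $p:\wh\Omega\to\Omega$ be the projection. The map $p^*:D_T\to K^0(\wh\alpha)$ is injective, because summing over the fibers of $p$ recovers a positive multiple of the identity.

Choose representatives $f_E$ equivariantly, and put $f=\sum_Ef_EE$. This is an equivariant function on $\wh\Omega$ whose values are integer combinations of edges. The function $\sum_Ef_E$ descends to $\Omega$ and has class $[1]$. So it equals $1+u\circ\alpha-u$ for some $u\in C(\Omega,\Z)$.

The coefficient of a vertex $v$ in $\partial f$ represents $\kappa[1_{\wh\beta^{-1}v}-1_v]=0$. Hence
\[
\partial f=w\circ\wh\alpha-w
\]
for a continuous function $w$ whose values are integer combinations of vertices. We may take $w$ equivariant, by choosing its coefficient at one vertex of each $\iota$-orbit.

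Fix $\omega_0\in\Omega$, and put $w_0=w(\omega_0,1)$. Let $R_0$ be a clopen neighborhood of $\omega_0$ on which $u$ and $w(\cdot,1)$ are constant. Telescoping gives $\sum n_E=h$. It also shows that $\partial\sum n_EE$ is $0$ if $\deg\varphi_\omega^h=1$, and is $\iota w_0-w_0$ otherwise. This finishes the orientable case. In the other case it suffices to arrange that $w_0=v_0$.

Given an integer combination $x_0$ of edges, put $x(\omega,1)=x_0$ and $x(\omega,-1)=\iota x_0$. We may replace $f$ by $f+x\circ\wh\alpha-x$ and $w$ by $w+\partial x$. We may also add a constant multiple of $v_0+\iota v_0$ to $w$. Since $\Gamma$ is connected, these changes make $w_0$ equal to $v_0$ or to $0$.

Suppose that $w_0=0$. Then $\sum n_EE$ is always a cycle. Call an edge odd if its endpoints have different signs. The sum of the $n_E$ over odd edges is then even. The function $\sum_{E\text{ odd}}f_E$ descends to a function $g$ on $\Omega$ with even sums along all first-return segments to $R_0$. Thus $[g]\in2D_T$. Now
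\[
p^*[g]=\kappa\,p^*[1_{\{\deg\psi=-1\}}],
\]
and $\kappa$ maps $p^*D_S=(1+\iota)\wh D_S$ onto $p^*D_T$. Hence $[1_{\{\deg\psi=-1\}}]\in2D_S$. This says that $S$ is orientable, a contradiction.
\end{proof}

\section{Return-tower corrections}\label{sec:towers}

The aim of this section is the following proposition.

\subsection{The approximation statement}

\begin{prop}\label{prop:approx}
Assume that $S$ is steerable. Then there are homeomorphisms $\sigma_n:X\to Y$ such that $\sigma_nT\sigma_n^{-1}\to S$ uniformly and
\begin{align}
&[f\circ\wh\sigma_n]=\kappa[f]\ \text{ for all large }n
&&(f\in C(\wh\Omega',\Z)),\label{eq:realK}\\
&\sup_{\mu\in M(T)}\Bigl|\int f\circ\sigma_n\,d\mu-\int f\,dL\mu\Bigr|\longrightarrow0
&&(f\in C(Y)).\label{eq:realT}
\end{align}
\end{prop}

Fix $0<\ep<1/10$, a finite set $\mathcal G\subset C(\wh\Omega',\Z)$, and a continuous map $F:Y\to[-1,1]^N$. We give $\R^N$ the maximum norm. By a diagonal argument, it suffices to find one homeomorphism $\sigma$ such that
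\begin{gather}
\dist(\sigma T\sigma^{-1},S)\le3\ep,\qquad
[f\circ\wh\sigma]=\kappa[f]\quad(f\in\mathcal G),\label{eq:goal1}\\
\Bigl\|\int F\circ\sigma\,d\mu-\int F\,dL\mu\Bigr\|\le12\ep
\quad(\mu\in M(T)).\label{eq:goal2}
\end{gather}

Choose $\mathcal Q$ as in Section~\ref{sec:base}, with atoms of diameter less than $\ep$. Take it fine enough that each $f\in\mathcal G$ is constant on vertices, and that $\psi_\eta$ and $F(\eta,\cdot)$ vary uniformly by less than $\ep$ as $\eta$ ranges over an atom. Put
\[
b=\min\{\nu(E):\nu\in M(\wh\beta),\ E\text{ an edge}\}>0,
\qquad \delta=\ep b/10 .
\]

\subsection{Steering loops}

For $y=(\eta,e)\in\wh\Omega'$, write $\psi_y=\psi_\eta$ and $F(y,z)=F(\eta,z)$. A \emph{chain} of length $h$ is a sequence $y_0,\dots,y_{h-1}$ in $\wh\Omega'$ such that the edges containing these points form a path in $\Gamma$. Its endpoints are those of this path. Every path comes from a chain.

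A \emph{control} along a chain is a sequence of homeomorphisms $\theta_j$ of $\Sp$ with
\[
\dist(\theta_j,\psi_{y_j})\le2\ep,\qquad \deg\theta_j=\deg\psi_{y_j}.
\]
We put $\Theta_0=\id$ and $\Theta_j=\theta_{j-1}\cdots\theta_0$, and call $\Theta_h$ the product of the control.

\begin{lem}\label{lem:steering}
There are a vertex $v_0$ of sign $1$ and a chain $\Lambda$ from $v_0$ to $v_0$ such that every $u\in G$ is the product of a control along $\Lambda$. If $u$ depends continuously on a parameter in a Cantor space, the control can be chosen to do so as well.
\end{lem}

\begin{proof}
Choose $\ep'\le\ep$ smaller than the distance between any two atoms of $\mathcal Q$, and so small that $\ep'$-close homeomorphisms have equal degrees. An $\ep'$-loop for $S$ lifts to a chain starting at a vertex $v_0$ of sign $1$. Its fiber maps form a control with product $\id$. In particular their degrees multiply to $1$, so the chain ends at $v_0$.

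Let $m$ be given by Theorem~\ref{thm:bounded} for $\ep$, and let $\Lambda$ consist of $m+1$ copies of this chain. Approximate $u$ within $\ep$ by a locally constant $G$-valued function $u'$. Write $u'=p_{m-1}\cdots p_0$ with locally constant $p_i\in G$ within $\ep$ of the identity, and put $p_m=u(u')^{-1}$. In the $i$th copy of the loop, compose the last fiber map on the left with $p_i$. The result is a control with product $p_m\cdots p_0=u$.
\end{proof}

Fix $v_0$ and $\Lambda$, and let $|\Lambda|$ be the length of $\Lambda$. Take $f_E$ and $R_0$ from Lemma~\ref{lem:counts} for this vertex.

\subsection{Prescribing orbit statistics}

For $\nu\in M(\wh\beta)$, let $C(\nu)\subset[-1,1]^N$ be the set of vectors $\int F\,d\lambda$, where $\lambda\in M(S)$ has the same marginal on $\Omega'$ as $\nu$. This set is nonempty and compact. The map $\nu\mapsto C(\nu)$ has closed graph, so it is upper semicontinuous.

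\begin{lem}\label{lem:round}
For each $\nu\in M(\wh\beta)$ there is a chain $P_\nu=(y_j)_{j<\ell_\nu}$ from $v_0$ to $v_0$ with the following properties.
\begin{enumerate}
\item Each edge $E$ occurs at most $(\nu(E)+2\delta)\ell_\nu$ times.
\item For every packing $B_1,\dots,B_k$ and all $c_1,\dots,c_k\in C(\nu)$, there is a control along $P_\nu$ such that
\[
\Bigl\|\frac1{\ell_\nu}\sum_{j<\ell_\nu}F(y_j,\Theta_jz)-c_a\Bigr\|\le5\delta
\qquad(z\in B_a,\ 1\le a\le k).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\lambda_1,\dots,\lambda_t\in M(S)$, with the same marginal on $\Omega'$ as $\nu$, such that the vectors $\int F\,d\lambda_i$ are $\delta$-dense in $C(\nu)$. Disintegrate these measures over $\Omega'$, take the product of their fiber measures, and integrate against $\nu$. This gives a probability measure on $\wh\Omega'\times(\Sp)^t$ having $\nu$ and all the $\lambda_i$ as marginals.

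Let $n_\Gamma$ be the number of vertices, and choose $\ell$ with $|\Lambda|+2n_\Gamma\le\delta\ell$. By invariance, a function and its Birkhoff average of length $\ell$ have the same integral. Approximate the coupling weakly by an average of $q$ point masses, at points $(x_s,z_{s1},\dots,z_{st})$ for $1\le s\le q$. Writing $\eta_s\in\Omega'$ for the image of $x_s$, we can arrange that, for all $E$ and $i$,
\begin{equation}\label{eq:sample}
\begin{gathered}
\Bigl|\frac1{q\ell}\sum_{s}\sum_{j<\ell}1_E(\wh\beta^jx_s)-\nu(E)\Bigr|<\delta,\\
\Bigl\|\frac1{q\ell}\sum_{s}\sum_{j<\ell}F(S^j(\eta_s,z_{si}))-\int F\,d\lambda_i\Bigr\|<\delta .
\end{gathered}
\end{equation}

The chain $P_\nu$ is a concatenation of $q$ blocks. Block $s$ consists of $\Lambda$, a chain from $v_0$ to the vertex containing $x_s$, the orbit segment $x_s,\dots,\wh\beta^{\ell-1}x_s$, and a chain back to $v_0$. The two connecting chains have length at most $n_\Gamma$. At most $\delta q\ell$ positions lie outside the orbit segments, so (1) follows from \eqref{eq:sample}.

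For (2), choose $i(a)$ such that $\int F\,d\lambda_{i(a)}$ is within $\delta$ of $c_a$. Let $O_{si}$ be an open neighborhood of $z_{si}$ such that $F(S^j(\eta_s,z))$ is within $\delta$ of $F(S^j(\eta_s,z_{si}))$ for all $z\in O_{si}$ and $j<\ell$.

Put $\theta_j=\psi_{y_j}$ outside the copies of $\Lambda$. By Lemma~\ref{lem:steering}, the partial product at the start of the $s$th orbit segment can be made equal to any homeomorphism of the appropriate degree. Choose one that maps each $B_a$ into $O_{s,i(a)}$.

For $z\in B_a$, the average over the orbit segments is then within $3\delta$ of $c_a$. Including the remaining positions changes it by at most $2\delta$.
\end{proof}

Every continuous affine function on $M(T)$ is a uniform limit of functions $\mu\mapsto\int f\,d\mu$ with $f\in C(X)$. We may therefore choose a continuous map $F^\sharp:X\to\R^N$ such that
\begin{equation}\label{eq:sharp}
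\Bigl\|\int F^\sharp\,d\mu-\int F\,dL\mu\Bigr\|<\delta\qquad(\mu\in M(T)).
\end{equation}
Put $F^\sharp_h=h^{-1}\sum_{j<h}F^\sharp\circ T^j$. The next lemma shows that one of finitely many chains $P_\nu$ serves a whole fiber of any tall tower.

\begin{lem}\label{lem:tall}
There are a finite set $\mathcal N\subset M(\wh\beta)$ and $h_0\ge1$ with the following property. For every $\omega\in\Omega$ and $h\ge h_0$, some $\nu\in\mathcal N$ satisfies
\begin{align}
\Bigl|\frac1h\sum_{j<h}f_E(\wh\alpha^j(\omega,1))-\nu(E)\Bigr|&<\delta
&&\text{for every edge }E,\label{eq:tall1}\\
\dist\bigl(F^\sharp_h(\omega,z),C(\nu)\bigr)&<2\delta
&&\text{for every }z\in\Sp.\label{eq:tall2}
\end{align}
\end{lem}

\begin{proof}
For $\nu\in M(\wh\beta)$, let $O_\nu$ consist of those $\nu'$ such that $|\nu'(E)-\nu(E)|<\delta$ for all $E$ and $C(\nu')$ lies in the open $\delta$-neighborhood of $C(\nu)$. This is an open neighborhood of $\nu$. Choose a finite set $\mathcal N$ such that the sets $O_\nu$ with $\nu\in\mathcal N$ cover $M(\wh\beta)$.

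Suppose that the conclusion fails for a sequence $(\omega_k,h_k)$ with $h_k\to\infty$. Passing to a subsequence, the empirical measures of the orbit segments of $(\omega_k,1)$ converge to some $m\in M(\wh\alpha)$. The state $m\circ\kappa$ is given by a measure $\nu'\in M(\wh\beta)$. Choose $\nu\in\mathcal N$ with $\nu'\in O_\nu$.

The averages in \eqref{eq:tall1} converge to $\nu'(E)$, so \eqref{eq:tall1} holds for large $k$. Hence \eqref{eq:tall2} fails at some $z_k$. Along a further subsequence, the empirical measures of the orbit segments of $(\omega_k,z_k)$ converge to some $\mu\in M(T)$. It has the same marginal on $\Omega$ as $m$.

Let $f\in C(\Omega',\Z)$, viewed as an $\iota$-invariant function on $\wh\Omega'$. Then $\kappa[f]$ is $\iota$-invariant, and
\[
\int f\,dL\mu=\langle\kappa[f],\mu\rangle=m(\kappa[f])=\int f\,d\nu' .
\]
So $L\mu$ and $\nu'$ have the same marginal on $\Omega'$, and $\int F\,dL\mu\in C(\nu')$. By \eqref{eq:sharp}, the limit $\int F^\sharp d\mu$ of $F^\sharp_{h_k}(\omega_k,z_k)$ has distance less than $2\delta$ from $C(\nu)$. This contradicts the choice of $z_k$.
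\end{proof}

\subsection{Construction of the conjugating map}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Choose a nonempty clopen set $R\subset R_0$ so small that each first return time $h$ satisfies
\begin{equation}\label{eq:height}
h\ge h_0,\qquad 7\delta h>|\Lambda|,\qquad
\ell_\nu\le\ep h,\qquad
\bigl\lfloor(1-\ep)h/\ell_\nu\bigr\rfloor\ge d/\ep
\end{equation}
for all $\nu\in\mathcal N$. Partition $R$ into clopen sets $W$ on which the return time $h$, the degree of $\varphi^h_\omega$ and the counts \eqref{eq:counts} are constant. Take these sets so small that $F_h^\sharp(\omega,\cdot)$ varies uniformly by less than $\delta$ for $\omega\in W$.

\smallskip\noindent
\textbf{Step 1. A chain for each tower.}
Fix $W$ and a point $\omega_W\in W$. Take $\nu$ from Lemma~\ref{lem:tall} for $(\omega_W,h)$, and put $r=\lfloor(1-\ep)h/\ell_\nu\rfloor$. Begin with $r$ copies of $P_\nu$, followed by one copy of $\Lambda$. Subtracting the number of occurrences of $E$ in this chain from $n_E$ leaves at least
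\[
h(\nu(E)-\delta)-(1-\ep)h(\nu(E)+2\delta)-|\Lambda|
\ \ge\ h(\ep b-3\delta)-|\Lambda|\ >\ 0 .
\]
The chain constructed so far is closed. By Lemma~\ref{lem:counts}, the remaining counts therefore have boundary $v_1-v_0$. Append a chain following an Euler path for these counts. We obtain a chain $y_0,\dots,y_{h-1}$ from $v_0$ to $v_1$ that uses each $E$ exactly $n_E$ times.

\smallskip\noindent
\textbf{Step 2. A control for each tower.}
Take $r$ packings from Lemma~\ref{lem:packing}, with members so small that $F_h^\sharp(\omega_W,\cdot)$ varies by less than $\delta$ on each. By \eqref{eq:tall2}, each member $B$ can be assigned a vector $c(B)\in C(\nu)$ with
\[
\|F_h^\sharp(\omega,z)-c(B)\|<4\delta\qquad(\omega\in W,\ z\in B).
\]
Choose controls on the $r$ copies of $P_\nu$ in succession. On the $k$th copy, apply Lemma~\ref{lem:round} to the image of the $k$th packing under the product accumulated so far, with the vectors $c(B)$. Along the Euler path put $\theta_j=\psi_{y_j}$.

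The sign of $v_1$ is $\deg\varphi_\omega^h$. So Lemma~\ref{lem:steering} gives a control on the remaining copy of $\Lambda$, continuous in $\omega\in W$, for which the total product is
\begin{equation}\label{eq:close}
\Theta_h(\omega)=\varphi^h_\omega .
\end{equation}

Fix $(\omega,z)\in W\times\Sp$. At least $r-d$ of the packings cover $z$. On each corresponding copy of $P_\nu$, the average of $F(y_j,\Theta_j(\omega)z)$ is within $9\delta$ of $F_h^\sharp(\omega,z)$. By \eqref{eq:height}, these copies occupy at least $(1-\ep)(1-2\ep)h\ge(1-3\ep)h$ positions. Since $\|F\|\le1$ and $\|F_h^\sharp(\omega,z)\|\le2$, we obtain
\begin{equation}\label{eq:average}
\Bigl\|\frac1h\sum_{j<h}F(y_j,\Theta_j(\omega)z)-F_h^\sharp(\omega,z)\Bigr\|
\le9\delta+9\ep\le10\ep .
\end{equation}

\smallskip\noindent
\textbf{Step 3. The homeomorphism.}
For $\omega\in W$ and $j<h$, label $\wh\alpha^j(\omega,1)$ by the edge containing $y_j$. Do this on every tower, and extend the labeling $\iota$-equivariantly to $\wh\Omega$. The set $Z_E$ of points labeled $E$ is nonempty and clopen, hence a Cantor space. Choose homeomorphisms $Z_E\to E$ equivariantly. Together they cover a homeomorphism $g:\Omega\to\Omega'$.

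Define
\[
c_{\alpha^j\omega}=\Theta_j(\omega)\,(\varphi^j_\omega)^{-1}
\qquad(\omega\in W,\ 0\le j<h),
\]
and put $\sigma=g\times c$. By \eqref{eq:close}, the formula for $c$ also holds for $j=h$. Since $\deg\Theta_j$ is the sign of $y_j$, we have $\wh\sigma(Z_E)=E$.

\smallskip\noindent
\textbf{Step 4. Verification.}
Let $\eta=g(\alpha^j\omega)$ with $\omega\in W$ and $j<h$. The points $g\alpha g^{-1}\eta$ and $\beta\eta$ lie in the same atom of $\mathcal Q$, because consecutive labels form a path. This includes $j=h-1$, as $v_0$ and $v_1$ lie over the same atom. The fiber map of $\sigma T\sigma^{-1}$ over $\eta$ is
\[
c_{\alpha^{j+1}\omega}\,\varphi_{\alpha^j\omega}\,c_{\alpha^j\omega}^{-1}=\theta_j(\omega),
\]
which is within $3\ep$ of $\psi_\eta$.

The functions $1_{Z_E}$ and $f_E$ have equal sums along every first-return segment of $\wh\alpha$ to the preimage of $R$. This holds by Step~1 for segments starting with sign $1$, and by equivariance for the others. Thus $[1_E\circ\wh\sigma]=\kappa[1_E]$. Each member of $\mathcal G$ is an integer combination of the functions $1_E$, so \eqref{eq:goal1} holds.

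Finally, $\sigma T^j(\omega,z)=(g\alpha^j\omega,\Theta_j(\omega)z)$. The value of $F$ at this point is within $\ep$ of $F(y_j,\Theta_j(\omega)z)$. By \eqref{eq:average}, the average of $F\circ\sigma-F^\sharp$ along each first-return segment to $R\times\Sp$ has norm at most $11\ep$. The same bound holds for its integral against any $\mu\in M(T)$. Together with \eqref{eq:sharp}, this proves \eqref{eq:goal2}.
\end{proof}

\section{Recurrent models}\label{sec:models}

\subsection{Conjugation on sets of small measure}

We now pass from an arbitrary minimal system to a recurrent one. Modifying a cocycle on sets of summable measure is a classical way to stay in its measurable cohomology class; see for example \cite{Rudolph}. Here each modification also prepares a place where the next one can be made with a smaller uniform error.

\begin{prop}\label{prop:model}
For every minimal Cantor--sphere extension $T=\alpha\times\varphi$ there is a recurrent minimal extension $S=\alpha\times\psi$ with $\Inv(S)\cong\Inv(T)$.
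\end{prop}

\begin{proof}
On the homeomorphism group of $\Sp$ we use the complete metric
\[
\dist^*(f,g)=\dist(f,g)+\dist(f^{-1},g^{-1})\le1 .
\]
An \emph{$\ep$-window} for $\alpha\times\chi$ is a nonempty open set $W\subset\Omega$ together with $\ell\ge1$, with the following property. For each $\omega\in W$, every homeomorphism of the same degree as $\chi^\ell_\omega$ is a product $\theta_{\ell-1}\cdots\theta_0$ with
\[
\dist^*(\theta_j,\chi_{\alpha^j\omega})\le\ep,\qquad
\deg\theta_j=\deg\chi_{\alpha^j\omega}.
\]

Put $\ep_k=2^{-k}$, and let $O_0,O_1,\dots$ be a base of nonempty open subsets of $X$. We construct homeomorphisms $C_k$, each acting on every fiber by an element of $G$, such that
\[
S_k=C_kTC_k^{-1}=\alpha\times\psi^{(k)}
\]
has an $\ep_k$-window. We start with $C_0=\id$ and the window $(\Omega,1)$.

\smallskip\noindent
\textbf{Step 1. The inductive modification.}
Suppose that $S_k$ has an $\ep_k$-window $(W,\ell)$. By minimality, $a_i=\inf\{\lambda(O_i):\lambda\in M(S_i)\}$ is positive for $i\le k$. Put
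\[
\delta_k=2^{-k-2}\min_{i\le k}a_i .
\]
By compactness of the range of $\psi^{(k)}$, there is $\xi>0$ such that $\dist^*(p\theta,\theta)\le\ep_{k+1}$ whenever $\dist(p,\id)\le2\xi$ and $\theta$ is within $\dist^*$-distance $\xi$ of this range. Let $m$ be given by Theorem~\ref{thm:bounded} for $\xi$.

Choose $\omega_k$ outside the orbits of the earlier points $\omega_0,\dots,\omega_{k-1}$. Every point of the orientation cover is recurrent, and $\alpha$ is minimal. So there are times $0=t_0<t_1<\dots<t_{m+1}$ with these properties:
\begin{itemize}
\item $\dist(\alpha^{t_i}\omega_k,\omega_k)<\ep_k$ and $\deg\varphi^{t_i}_{\omega_k}=1$ for every $i$;
\item each interval $[t_i,t_{i+1}-1)$ contains $\ell$ consecutive times, the first of which is a visit of $\omega_k$ to $W$.
\end{itemize}

Change the fiber maps of $S_k$ along the orbit of $\omega_k$ inside these windows only. We obtain maps $\theta_j$, for $0\le j<t_{m+1}$, with the original degrees and within $\dist^*$-distance $\ep_k$ of the original maps. We choose them so that the product over $[t_i,t_{i+1})$ is the identity for $i<m$. We use the last window to make the total product equal to $(\psi^{(k)})^{t_{m+1}}_{\omega_k}$. Put
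\[
c_j=\theta_{j-1}\cdots\theta_0\,\bigl((\psi^{(k)})^j_{\omega_k}\bigr)^{-1}\in G .
\]
Then $c_0=c_{t_{m+1}}=\id$.

Let $V$ be a clopen neighborhood of $\omega_k$ such that the sets $\alpha^jV$, for $0\le j\le t_{m+1}$, are disjoint. Let $N_k$ be their union. Let $H_k$ act as $c_j$ on the fibers over $\alpha^jV$ and as the identity elsewhere, and put $C_{k+1}=H_kC_k$. Then $\psi^{(k+1)}=\psi^{(k)}$ outside $N_k$, and $\psi^{(k+1)}$ equals $\theta_j$ at $\alpha^j\omega_k$ for $j<t_{m+1}$. Call $\{\alpha^j\omega_k:0\le j<t_1\}$ the $k$th marked segment.

If $V$ is small enough, then:
\begin{enumerate}
\item $\dist^*(\psi^{(k+1)}_\omega,\psi^{(k)}_\omega)\le2\ep_k$ for all $\omega$;
\item $N_k$ misses all earlier marked segments and has measure at most $\delta_k$ for every measure in $M(\alpha)$;
\item for $\omega\in V$ and $i<m$, the product $u_i$ of $\psi^{(k+1)}$ along the orbit of $\omega$ over $[t_i,t_{i+1})$ is within $\xi$ of the identity, and its last factor is within $\dist^*$-distance $\xi$ of the range of $\psi^{(k)}$.
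\end{enumerate}
For the last assertion, recall that no change was made at the times $t_{i+1}-1$ on the orbit of $\omega_k$.

Given $u\in G$, write $u=p_{m-1}\cdots p_0$ with each $p_i\in G$ within $\xi$ of the identity. For $\omega\in V$, compose the last factor of $u_i$ on the left with $p_iu_i^{-1}$. This moves that factor by at most $\ep_{k+1}$, and makes the product over $[0,t_m)$ equal to $u$. So $(V,t_m)$ is an $\ep_{k+1}$-window for $S_{k+1}$.

\smallskip\noindent
\textbf{Step 2. The limit.}
By (1), the maps $\psi^{(k)}$ converge uniformly to a continuous family of homeomorphisms $\psi$, with $\deg\psi=\deg\varphi$. Put $S=\alpha\times\psi$. By (2), the product of $\psi$ along each marked segment is the identity. Hence $S$ is recurrent.

Let $\Omega_0$ be the invariant Borel set of points $\omega$ such that every point of the orbit of $\omega$ lies in only finitely many $N_k$. By the Borel--Cantelli lemma, $\Omega_0$ has full measure for every measure in $M(\alpha)$. Over each point of $\Omega_0$ the maps $C_k$ are eventually constant. Their limit $C$ is a Borel automorphism of $\Omega_0\times\Sp$ with $CT=SC$.

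Thus $L=C_*$ is an affine bijection from $M(T)$ to $M(S)$ that preserves marginals on $\Omega$. For every Borel set $B$,
\begin{equation}\label{eq:tail}
|C_*\mu(B)-(C_i)_*\mu(B)|\le\sum_{k\ge i}\delta_k\le2^{-i-1}a_i .
\end{equation}
So $L$ is a uniform limit of continuous maps, and is therefore a homeomorphism.

Taking $B=O_i$ in \eqref{eq:tail} shows that each $\lambda\in M(S)$ satisfies $\lambda(O_i)\ge a_i/2$. Hence all invariant measures of $S$ have full support. Every nonempty closed invariant set carries an invariant measure, so $S$ is minimal. The two systems have the same orientation cover, and $(\id,L)$ is an isomorphism of their invariants.
\end{proof}

\section{Approximate Unitary Equivalence}\label{sec:unitary}

\subsection{Tracial rank and classification}

For a unital $C^*$-algebra $A$, let $\Kalg(A)$ be the quotient of $U_\infty(A)$ by the closure of its commutator subgroup. Let $V(A)$ be the space of continuous affine functions on the tracial states, modulo the closure of the image of $K_0(A)$. The de la Harpe--Skandalis determinant gives Thomsen's natural exact sequence
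\[
0\longrightarrow V(A)\longrightarrow\Kalg(A)\longrightarrow K_1(A)\longrightarrow0 .
\]
The first map is a homeomorphism onto its image. For self-adjoint $h$, the class of $e^{2\pi ih}$ corresponds to the function $\tau\mapsto\tau(h)$.

The crossed products considered here are unital, simple, separable and nuclear, and they satisfy the UCT. They are $\mathcal Z$-stable by \cite{TW}. For such algebras, isomorphisms of the total invariant lift to $*$-isomorphisms \cite{CGSTW}. We use the following consequences.

\begin{thm}[\cite{CGSTW}]\label{thm:classification}
Let $A$ and $B$ be unital simple separable nuclear $\mathcal Z$-stable $C^*$-algebras that satisfy the UCT and have tracial states.
\begin{enumerate}
\item Every isomorphism of their $K$-groups and trace simplices that preserves the units and the pairings is induced by a $*$-isomorphism.
\item Let $r:K_1(A)\to V(A)$ be a homomorphism vanishing on torsion. Then some automorphism of $A$ acts trivially on $K$-theory and traces, and acts on $\Kalg(A)$ by $[u]\mapsto[u]+r([u]_1)$.
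\end{enumerate}
\end{thm}

\begin{lem}\label{lem:rank}
For every minimal Cantor--sphere extension $T$, the algebra $A_T$ has tracial rank at most one, and $V(A_T)$ is torsion-free.
\end{lem}

\begin{proof}
By $\mathcal Z$-stability, $K_0(A_T)$ is weakly unperforated, with the strict order determined by traces. By Proposition~\ref{prop:K}, its state space is $M(\alpha)$, and its image in $\Aff M(\alpha)$ is that of $D_T$, which is dense. It follows that $K_0(A_T)$ has the Riesz interpolation property. It also follows that $V(A_T)=\Aff M(T)/\Aff M(\alpha)$ is a real vector space.

The map $M(T)\to M(\alpha)$ sends the ergodic measures onto the ergodic measures. By Villadsen's range theorem \cite{Villadsen}, these properties make the Elliott invariant of $A_T$ that of a unital simple AH-algebra with no dimension growth. Such an algebra is $\mathcal Z$-stable and has tracial rank at most one; see \cite{Gong,LinTR1}. By Theorem~\ref{thm:classification}, it is isomorphic to $A_T$.
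\end{proof}

\subsection{Coefficient embeddings}

\begin{thm}[{\cite[Section~5]{LinAH}}]\label{thm:uniqueness}
Let $Y$ be a compact metric space, and let $A$ be a unital simple separable infinite-dimensional $C^*$-algebra of tracial rank at most one. Let $a,b_n:C(Y)\to A$ be unital monomorphisms. Assume that:
\begin{enumerate}
\item $a$ and $b_n$ eventually agree on each finite subset of the total $K$-theory of $C(Y)$;
\item $\sup_\tau|\tau(a(f))-\tau(b_n(f))|\to0$ for each $f\in C(Y)$;
\item for each unitary matrix $u$ over $C(Y)$, the distance between the classes of $a(u)$ and $b_n(u)$ in $\Kalg(A)$ tends to zero.
\end{enumerate}
Then there are unitaries $w_n\in A$ with $\|w_na(f)w_n^*-b_n(f)\|\to0$ for every $f\in C(Y)$.
\end{thm}

This is the sequential form of Lin's approximate uniqueness theorem. That theorem also requires lower bounds for the tracial measures of balls. Here they follow from the injectivity of the fixed map $a$, the simplicity of $A$, and (2).

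\begin{prop}\label{prop:unitary}
Let $T$ and $S$ be minimal, and let $(\kappa,L)$ be an isomorphism from $\Inv(S)$ to $\Inv(T)$. There is a $*$-isomorphism $\Psi:A_S\to A_T$ with the following property. If homeomorphisms $\sigma_n:X\to Y$ satisfy \eqref{eq:realK} and \eqref{eq:realT}, then \eqref{eq:coefficient} holds with $\Psi_n=\Ad(w_n)\circ\Psi$ for suitable unitaries $w_n\in A_T$. The map $\Psi^{-1}$ has the same property for $(\kappa^{-1},L^{-1})$.
\end{prop}

\begin{proof}
By \eqref{eq:quotients}, $\kappa$ induces isomorphisms $D_S\to D_T$ and $Q_S\to Q_T$. The first is compatible with $L$. It is unital, because the unit of $\wh D_T$ maps to twice the unit of the torsion-free group $D_T$.

The two systems are either both orientable or both non-orientable. By Proposition~\ref{prop:K}, these maps therefore extend to an isomorphism $k:K_*(A_S)\to K_*(A_T)$ compatible with $L$. Theorem~\ref{thm:classification}(1) gives an isomorphism $\Psi$ inducing $k$ and $L$.

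A piecewise smooth path of special unitary valued functions has zero de la Harpe--Skandalis determinant. By Lemma~\ref{lem:SU}, choosing special unitary representatives therefore defines a homomorphism $K_1(C(X))\to\Kalg(A_T)$. This homomorphism is invariant under $T$, since $T$ is implemented by a unitary of $A_T$. For even $d$ its domain is zero. For odd $d$ it descends to a homomorphism
\[
s_T:Q_T\longrightarrow\Kalg(A_T)
\]
lifting the inclusion $Q_T\subset K_1(A_T)$.

For odd $d$, the difference $s_T\circ k-\Psi_*\circ s_S$ takes values in $V(A_T)$. Transport it to $Q_T$ by $k$, and extend it by zero on the complementary summand $\Z$ of $K_1(A_T)$. The resulting homomorphism vanishes on torsion, by Lemma~\ref{lem:rank}. After composing $\Psi$ with the automorphism given by Theorem~\ref{thm:classification}(2), we have
\begin{equation}\label{eq:splitting}
\Psi_*\circ s_S=s_T\circ k .
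\end{equation}

Put $a=\Psi\circ j_S$ and $b_n(f)=j_T(f\circ\sigma_n)$. We check the hypotheses of Theorem~\ref{thm:uniqueness}, which applies by Lemma~\ref{lem:rank}.

The maps $\pi_\pm$ are natural and surjective. So \eqref{eq:realK} shows that $a$ and $b_n$ eventually agree on each element of $K_*(C(Y))$. These groups are torsion-free, so every class with finite coefficients is the reduction of an integral class. This gives (1). Condition (2) is \eqref{eq:realT}.

For (3), write a unitary as $e^{ih}u$, as in Lemma~\ref{lem:SU}. The factor $e^{ih}$ is handled by (2). For even $d$, both $a(u)$ and $b_n(u)$ are trivial in $\Kalg(A_T)$. For odd $d$, their classes are $\Psi_*s_S[u]$ and $s_T[u\circ\sigma_n]$. These agree for large $n$, by (1) and \eqref{eq:splitting}.

Theorem~\ref{thm:uniqueness} now gives the unitaries. All the properties of $\Psi$ used in this verification pass to $\Psi^{-1}$.
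\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $(3)\Rightarrow(1)$ is contained in Proposition~\ref{prop:necessary}.

Assume (1). Proposition~\ref{prop:model} gives a recurrent minimal system $S$ with
\[
\Inv(S)\cong\Inv(T)\cong\Inv(T').
\]
It is steerable by Proposition~\ref{prop:steerable}. Propositions~\ref{prop:approx} and~\ref{prop:unitary} show that $S$ is a $K$-limit of both $T$ and $T'$. This proves (2).

If $T$ and $T'$ are orientable and have a common $K$-limit $S$, then Proposition~\ref{prop:necessary} gives $\Inv(T)\cong\Inv(S)\cong\Inv(T')$. This proves (a).

Finally, let $T$ and $T'$ be steerable, and let $(\kappa,L)$ be an isomorphism of their invariants. Apply Proposition~\ref{prop:approx} to $(\kappa,L)$ and to its inverse. Proposition~\ref{prop:unitary} supplies the required isomorphisms of crossed products, in the forms $\Ad(w_n)\circ\Psi$ and $\Ad(w_n')\circ\Psi^{-1}$. Their $KL$-classes are $[\Psi]$ and $[\Psi]^{-1}$. This proves (b) and the final assertion.
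\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By definition, a common $K$-limit gives $A_T\cong A_{T'}$. Conversely, Proposition~\ref{prop:K} shows that $K_0(A_T)$ and $D_T$ have the same image in $\Aff M(T)$. When there are no nonzero infinitesimals, this image with its strict order is $D_T$ itself. Hence $A_T$ determines $\Inv(T)$, and (1) follows from Theorem~\ref{thm:main}.

For rigid orientable $T$, the simplex $M(T)$ is the state space of $D_T$. So $\Inv(T)$ amounts to the unital ordered group $D_T$, which classifies the base up to strong orbit equivalence \cite{GPS}. Theorem~\ref{thm:main}(a) gives (2), and Theorem~\ref{thm:main}(b) gives the last assertion.
\end{proof}

\end{document}
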